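\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\LL{\mathcal{L}}
\def\E{\mathsf{E}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Aff{{\rm Aff}}
\def\PGL{{\rm PGL}}
\def\SO{{\rm SO}}
\def\Nm{{\rm N}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fg{\mathfrak{g}}
\def\fx{\mathfrak{x}}

\title{On the sharp exponent in Elekes' theorem on composition sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We prove that a large set of affine or projective maps with rational coefficients and doubling constant $K$ has a proportion $K^{-1-o(1)}$ of its elements in one coset of an abelian subgroup. The exponent is optimal, and the result holds over every finitely generated subfield of $\C$. We also show that the energy bound conjectured by Petridis, Roche-Newton, Rudnev and Warren needs a correction exceeding every power of the logarithm, and that its projective analogue over $\C$ fails by a power.
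}

\section{Introduction}
\label{sec:introduction}

A line $y=ax+b$ with $a\neq 0$ can be viewed as the element $(a,b)$ of the affine group $\Aff(\C)$. In this way questions on rich lines in Cartesian products become questions on the {\it energy}
\[
    \E(\LL)=|\{(g_1,g_2,g_3,g_4)\in \LL^4 ~:~ g_1^{-1}g_2=g_3^{-1}g_4\}|
\]
of a finite set of lines $\LL$, see \cite{Elekes}, \cite{Murphy}, \cite{PRRW}, \cite{RS}. We use the same definition in the larger group $\PGL_2(\C)$. Let $M(\LL)$ be the largest number of elements of $\LL$ in a coset of an abelian subgroup. For a set of lines this is the size of its largest parallel or concurrent family. The size of its largest parallel family is denoted by $m(\LL)$.

Elekes \cite{Elekes} proved that if one of the composition sets $\LL\LL$, $\LL^{-1}\LL$ has at most $K|\LL|$ elements, then
\[
    M(\LL)\ge c(K)|\LL|
\]
with $c(K)>0$. Elekes and Kir\'aly \cite{EK} extended this to projective maps. Results on growth in groups \cite{Helfgott}, \cite{Chang}, \cite{BGT}, \cite{Murphy}, \cite{RS} show that $c(K)$ can be taken to be a power of $K$. The strongest explicit general result known to us is the bound of Petridis, Roche-Newton, Rudnev and Warren \cite{PRRW}
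\begin{equation}\label{f:PRRW}
    \E(\LL)\ll m(\LL)^{1/2}|\LL|^{5/2}+M(\LL)|\LL|^2 \,,
\end{equation}
which gives $c(K)\gg K^{-2}$ in the affine case. For Cartesian products $\LL$ with sides of comparable size a small further saving was obtained in \cite{RS}. In the other direction, the set $\LL=\{1,\dots,k\}\times\{1,\dots,N\}$ with $N\ge k$ has $|\LL^{-1}\LL|\le 2k|\LL|$ and $M(\LL)=|\LL|/k$. Hence $c(K)\ll K^{-1}$, even for integer slopes.

The authors of \cite{PRRW} asked for the correct bound on the energy and conjectured that
\begin{equation}\label{f:conj}
    \E(\LL)\ll M(\LL)|\LL|^2 \,,
\end{equation}
which would give $c(K)\gg K^{-1}$. They allowed for an additional factor subpolynomial in $|\LL|$, but had no evidence that one is needed.

\bigskip

We determine the exponent in Elekes' theorem over $\Q$ and, more generally, over any fixed finitely generated field. In particular, the result applies inside every finitely generated subgroup of $\PGL_2(\C)$.

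\begin{theorem}\label{t:main}
Let $F\subset\C$ be a finitely generated field, let $\eps>0$, and let $1\le\log K\le(\log n)^{1/9}$. Then every set $\LL\subset\Aff(\C)$ of $n$ lines with slopes in $F$ satisfies
\begin{equation}\label{f:main_aff}
    \E(\LL)\ll_{F,\eps} K^{\eps}m(\LL)n^2+M(\LL)n^2+\frac{n^3}{K}\,.
\end{equation}
Further, every set $A\subset\PGL_2(F)$ of size $n$ satisfies
\begin{equation}\label{f:main_proj}
    \E(A)\ll_{F,\eps} K^{\eps}M(A)n^2+\frac{n^3}{K}\,.
\end{equation}
\end{theorem}

\begin{corollary}\label{c:main}
Let $F$ be as above, $A\subset \PGL_2(F)$ and $1\le \log K\le(\log|A|)^{1/10}$. If $|AA|\le K|A|$ or $|A^{-1}A|\le K|A|$, then for any $\eps>0$
\[
    M(A)\gg_{F,\eps}K^{-1-\eps}|A|\,.
\]
\end{corollary}

The factor $K^\eps$ in Theorem \ref{t:main} cannot be replaced by a power of $\log K$. Moreover, the example in section \ref{sec:proof} gives arbitrarily large sets of $n$ lines with integer coefficients for which
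\begin{equation}\label{f:lower}
    \E(\LL)\ge M(\LL)n^2\exp\left(\frac{c\sqrt{\log n}}{\log\log n}\right),
\end{equation}
where $c>0$ is an absolute constant. So the subpolynomial factor in \eqref{f:conj} is really present.

Theorem \ref{t:main} covers the regime of Elekes' theorem, where $K$ is fixed and $n$ grows, and somewhat more. It does not prove the conjecture of \cite{PRRW} for arbitrary real sets, since the field is fixed and $K$ is subpolynomial in $n$. That conjecture remains open. In section \ref{sec:applications} we describe two obstacles to a result which is uniform in the field.

\begin{theorem}\label{t:towers}
$1)$ Suppose that \eqref{f:conj} holds in $\Aff(\R)$ up to a factor $O_\eps(|\LL|^\eps)$ for every $\eps>0$, or that the constant in \eqref{f:main_aff} can be chosen independently of $F$. Take any sequence of totally real number fields with degrees tending to infinity and bounded root discriminants, and let $\mathcal P$ be the set of primes which split completely in all of them. Then
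\begin{equation}\label{f:Ihara}
    \sum_{p\in\mathcal P}p^{-1/2}<\infty\,.
\end{equation}
$2)$ There are $c>0$ and arbitrarily large sets $A\subset\SO(3)\subset\PGL_2(\C)$ with
\[
    \E(A)\ge M(A)|A|^{2+c}\,.
\]
\end{theorem}

As far as we know, \eqref{f:Ihara} has been proved only under the Generalized Riemann Hypothesis, see \cite{Ihara}, \cite{TsV}. Unconditionally one has the convergence of $\sum_{p\in\mathcal P}p^{-1}\log p$.

Let us indicate the proof of \eqref{f:main_aff}. By \eqref{f:PRRW} only large parallel families matter. We cut them into pieces with small doubling and arrange the pieces in the rows and columns of a table, so that almost all of the energy comes from rectangles. Inside one cell of the table the ratios of the slopes are algebraic numbers of height $K^{O(1)}$. Such numbers satisfy few multiplicative relations, and this gives the bound.

\section{Definitions and preliminaries}

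In sections 2 and 3 the letter $F$ denotes a finitely generated subfield of $\C$. Its algebraic elements form a number field $F_0$, and we put $d=[F_0:\Q]$. The {\it height} of an algebraic number is the largest modulus of a coefficient of its primitive minimal polynomial over $\Z$. We write $X\ll Y$ for $X=O(Y)$, and subscripts show what the constant may depend on. By $\log$ and $\ln$ we mean the binary and the natural logarithm.

For finite non-empty sets $X,Y\subset\C$ let $\la\cdot X$ be the dilate of $X$, let $kX$ be its $k$-fold sumset, and let $\E^+(X)$ be the number of solutions to $x_2-x_1=x_4-x_3$ in $X$. The following three facts can be found in \cite{TV}. First, the {\it Ruzsa distance}
\[
    \rho(X,Y)=\log\frac{|X-Y|}{\sqrt{|X||Y|}}
\]
is symmetric, non-negative and satisfies the triangle inequality. Second, if $|X-Y|\le L|X|$, then the Pl\"unnecke--Ruzsa inequality gives
\begin{equation}\label{f:PR}
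    |kY-lY|\le L^{k+l}|X|\,.
\end{equation}
Third, by the Balog--Szemer\'edi--Gowers theorem, if $\E^+(X)\ge|X|^3/L$ with $L\ge2$, then some $P\subseteq X$ has $|P|\ge L^{-O(1)}|X|$ and $|P-P|\le L^{O(1)}|P|$.

For finite subsets $A_1,\dots,A_4$ of a group let $\E(A_1,A_2,A_3,A_4)$ count the solutions to $g_1^{-1}g_2=g_3^{-1}g_4$ with $g_i\in A_i$. The equation is equivalent to $g_3g_1^{-1}=g_4g_2^{-1}$. Hence $\E(A^{-1})=\E(A)$, and applying the Cauchy--Schwarz inequality to each form of the equation in turn we get
\begin{equation}\label{f:Holder}
    \E(A_1,A_2,A_3,A_4)\le\prod_{i=1}^4\E(A_i)^{1/4}\,.
\end{equation}
In particular,
\begin{equation}\label{f:union}
    \E(A_1\cup\dots\cup A_s)^{1/4}\le\E(A_1)^{1/4}+\dots+\E(A_s)^{1/4}\,.
\end{equation}
Suppose next that a table of sets $A_{xy}$ satisfies $\E(A_{xy})\le\Theta|A_{xy}|^2$ for all $x,y$. Then
\begin{equation}\label{f:rectangle}
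    \sum_{x,x',y,y'}\E(A_{xy},A_{xy'},A_{x'y},A_{x'y'})\le\Theta\Big(\sum_{x,y}|A_{xy}|\Big)^2\,.
\end{equation}
Indeed, by \eqref{f:Holder} each summand is at most $\frac{\Theta}{2}(|A_{xy}||A_{x'y'}|+|A_{xy'}||A_{x'y}|)$.

For $g_i=(a_i,b_i)\in\Aff(\C)$ the energy equation is the system
\begin{equation}\label{f:system}
    \frac{a_2}{a_1}=\frac{a_4}{a_3}\,,\qquad \frac{b_2-b_1}{a_1}=\frac{b_4-b_3}{a_3}\,.
\end{equation}
Let $\LL=\Lambda\times B$ with $|B|\ge|\Lambda|$, so that $M(\LL)=|B|$. Write $r(\la)=|\Lambda\cap\la\cdot\Lambda|$. Sorting the solutions by $\la=a_3/a_1$ and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{f:Cartesian}
    \frac{\E(\LL)}{M(\LL)|\LL|^2}\ge\sum_{\la\neq0}\frac{r(\la)^2}{|\Lambda|^2}\cdot\frac{|B|}{|B+\la\cdot B|}\,.
\end{equation}

\bigskip

Estimate \eqref{f:PRRW} holds for every finite $\LL\subset\Aff(\C)$, see \cite[Theorem 2.1]{PRRW}. We also need the Bogolyubov--Ruzsa lemma of Sanders \cite{Sanders}, which in the torsion-free case implies the following.

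\begin{theorem}\label{t:Sanders}
Let $B\subset\C$ be finite and $|B-B|\le L|B|$ with $L\ge2$. Then $2B-2B$ contains a proper progression $\{\sum_i k_ix_i : k_i\in\Z,\ |k_i|\le N_i\}$ of dimension $O(\log^6L)$ and size at least $\exp(-O(\log^7L))|B|$.
\end{theorem}

Call a subgroup of $\PGL_2(\C)$ {\it standard} if it is conjugate to the group of dilations $x\mapsto ax$ (a torus) or to the group of translations $x\mapsto x+b$. A standard subgroup is determined by the fixed points of any of its non-identity elements. So distinct standard subgroups intersect trivially.

\begin{proposition}\label{p:BGT}
Let $A\subset\PGL_2(\C)$ and $\E(A)\ge|A|^3/L$ with $L\ge2$. Then a coset of a standard subgroup contains at least $L^{-O(1)}|A|$ elements of $A$.
\end{proposition}

This is a combination of known results. By \cite{Tao}, a translate of an $L^{O(1)}$-approximate subgroup contains $L^{-O(1)}|A|$ elements of $A$. By \cite{BGT}, such an approximate subgroup of $\PGL_2(\C)\subset{\rm GL}_3(\C)$ is covered by $L^{O(1)}$ cosets of a nilpotent group. Finally, every nilpotent subgroup of $\PGL_2(\C)$ has a subgroup of index at most two inside a standard subgroup.

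Our last tool is the ball-growing argument of Awerbuch \cite{Awerbuch}.

\begin{lemma}\label{l:cover}
Let the vertices of a finite graph carry weights $w_i\ge1$ with sum $W$, and let $R$ be a positive integer. Then there is a family of vertex sets, called clusters, with the following properties. Every vertex and every edge lies in a cluster, any two vertices of a cluster are at distance at most $2R$, and the weights of the clusters add up to at most $W^{1+1/R}$.
\end{lemma}

\begin{proof}
Let $V_0\subseteq V_1\subseteq\dots$ be the balls about some vertex. Since $w(V_0)\ge1$ and $w(V_R)\le W$, there is $t<R$ with $w(V_{t+1})\le W^{1/R}w(V_t)$. Declare $V_{t+1}$ a cluster, delete $V_t$ and repeat in the remaining graph. An edge lies in the cluster created when the first of its ends is deleted. The deleted sets are disjoint, which gives the bound on the weights.
\end{proof}

\section{The proof of the main result}
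\label{sec:proof}

We begin by showing that a large set can be close to its own dilate only if the multiplier has small height. Sums of dilates were studied in \cite{KL}, \cite{BS}, and Theorem \ref{t:Sanders} was applied to transcendental dilates in \cite{Sanders}. Here we need a bound which is uniform in the multiplier.

\begin{lemma}\label{l:height}
There is $C_1=C_1(d)$ such that the following holds. Let $B\subset\C$ be finite, $\la\in F^*$ and $L\ge2$. Suppose that $|B-\la\cdot B|\le L|B|$ and $\log|B|\ge C_1\log^7L$. Then $\la\in F_0$, and the height of $\la$ is at most $L^{C_1}$.
\end{lemma}

\begin{proof}
The triangle inequality gives $|B-B|\le L^2|B|$. Hence the set $W=B\cup\la\cdot B$ satisfies $|B-W|\le2L^2|B|$. Put $T=(2L^2)^{d+6}$. If $C_1$ is large enough, then the longest side of the progression from Theorem \ref{t:Sanders} provides $x\neq0$ and $N>T$ with
\[
    \{x,2x,\dots,Nx\}\subseteq 2B-2B\,.
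\]

Let $f$ be the primitive minimal polynomial of $\la$, with $f=0$ if $\la$ is transcendental. Take $j\in\{0,1,\dots,d\}$ such that $\mu:=\la-j\neq0$, and consider the additive group $U=x\Z[\la]$. Then $\mu U\subseteq U$ and
\[
    U/\mu U\cong\Z[X]/(f,X-j)\cong\Z/f(j)\Z\,,
\]
where $x$ corresponds to $1$. Put $t=\min\{N,|U/\mu U|\}$, so that $x,2x,\dots,tx$ are distinct modulo $\mu U$.

Let $B_0$ be a largest subset of $B$ lying in one coset of $U$. Then $\mu\cdot B_0$ lies in one coset of $\mu U$. Therefore the set $Y=\mu\cdot B_0+\{x,\dots,tx\}$ has $t|B_0|$ elements, and it lies in one coset of $U$. Since $B$ meets at least $|B|/|B_0|$ cosets of $U$, inequality \eqref{f:PR} gives
\[
    t|B|\le|Y+B|\le|4W-(j+2)W|\le T|B|\,.
\]
As $N>T$, it follows that $|U/\mu U|\le T$.

The case $j=0$ shows that $f\neq0$. So $\la\in F_0$ and $\deg f\le d$. We have $|f(j)|\le T$ for all $j=0,\dots,d$, the case $j=\la$ being trivial. By Lagrange interpolation the coefficients of $f$ are $O_d(T)$.
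\end{proof}

Next we bound the energy of lines whose slopes have small height. The lemma rests on the paucity of multiplicative relations among such numbers. For rationals this phenomenon appears in \cite{BKS}. We use the splitting argument from the proof of Haagerup's inequality \cite{Haagerup}.

\begin{lemma}\label{l:paucity}
Let $\LL\subset\Aff(\C)$ be finite and $a_0\in\C^*$. Suppose that for every slope $a$ of $\LL$ the ratio $a/a_0$ lies in $F_0$ and has height at most $H$. Then for any $\eta>0$
\[
    \E(\LL)\ll_{F,\eta}H^\eta m(\LL)|\LL|^2\,.
\]
\end{lemma}

\begin{proof}
Multiplying $\LL$ by a dilation, we may assume that $a_0=1$. Let $n_a$ be the number of lines of slope $a$, and put $w(a)=n_a^{3/4}$. In \eqref{f:system} any three of the $b_i$ determine the fourth. Taking the geometric mean of the four resulting bounds, we get
\[
    \E(\LL)\le\sum_{a_1a_4=a_2a_3}w(a_1)w(a_2)w(a_3)w(a_4)\le\sum_{\fc}\Big(\sum_{\fa\fb=\fc}W(\fa)W(\fb)\Big)^2\,.
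\]
Here $\fa,\fb,\fc$ are fractional ideals of $F_0$ and $W(\fa)=\sum_{(a)=\fa}w(a)$. All conjugates of a slope have modulus between $(2H)^{-1}$ and $2H$. So by Dirichlet's unit theorem each ideal is generated by at most $u\ll_F\log^d(2H)$ slopes, and
\begin{equation}\label{f:W}
    \|W\|_2^4\le u^2\Big(\sum_a n_a^{3/2}\Big)^2\le u^2m(\LL)|\LL|^2\,.
\end{equation}

Write $\fx\preceq\fa$ if at every prime the valuation $v(\fx)$ lies between $0$ and $v(\fa)$. The numerator and the denominator of a slope divide non-zero rational integers of modulus at most $H$. By the divisor bound, each of the ideals $\fa,\fb,\fc$ in a non-zero term above has at most $\tau\ll_{F,\eta}H^{\eta/4}$ predecessors with respect to $\preceq$.

Given $\fa\fb=\fc$, define $\fx$ by letting $v(\fx)$ be the median of $0$, $v(\fa)$, $v(\fc)$ at every prime. Then $\fx\preceq\fc$, $\fx\preceq\fa$ and $\fc\fx^{-1}\preceq\fb$. Put $V(\fx)=(\sum_{\fa\succeq\fx}W(\fa)^2)^{1/2}$. Grouping the terms by $\fx$ and applying the Cauchy--Schwarz inequality, we obtain
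\[
    \sum_{\fa\fb=\fc}W(\fa)W(\fb)\le\sum_{\fx\preceq\fc}V(\fx)V(\fc\fx^{-1})\,.
\]
A second application gives $\E(\LL)\le\tau\|V\|_2^4\le\tau^3\|W\|_2^4$. It remains to use \eqref{f:W}.
\end{proof}

We can now prove the affine part of Theorem \ref{t:main}, in a slightly wider range.

\begin{theorem}\label{t:affine}
Let $\LL\subset\Aff(\C)$ be a set of $n$ lines with slopes in $F$, and let $1\le\log K\le(\log n)^{1/8}$. Then \eqref{f:main_aff} holds for any $\eps>0$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large in terms of $F$ and $\eps$. Let $\LL_0$ consist of the lines whose parallel class in $\LL$ has fewer than $n/K^2$ members. By \eqref{f:PRRW},
\[
    \E(\LL_0)\ll n^3/K+M(\LL)n^2\,.
\]
The other lines have at most $K^2$ distinct slopes.

Fix one of these slopes and let $B$ be the corresponding set of intercepts. If $\E^+(B)>n^3/K^9$, then $|B|\ge n/K^3$ and $\E^+(B)\ge|B|^3/K^9$. In this case the Balog--Szemer\'edi--Gowers theorem gives $P\subseteq B$ with
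\begin{equation}\label{f:pieces}
    |P|\ge K^{-C_0}n\,,\qquad|P-P|\le K^{C_0}|P|\,,
\end{equation}
where $C_0\ge1$ is an absolute constant. Remove $P$ from $B$ and repeat until the additive energy is at most $n^3/K^9$. Do this for each slope. By \eqref{f:union}, the lines left over have total energy at most $(K^2)^4n^3/K^9=n^3/K$. Using \eqref{f:union} again, we see that it suffices to bound the energy of the disjoint union
\[
    \LL_*=\bigcup_{i=1}^N\LL_i\,,\qquad\LL_i=\{a_i\}\times P_i\,,
\]
where every $P_i$ satisfies \eqref{f:pieces}. In particular, $N\le K^{C_0}$. The slopes $a_i$ need not be distinct.

Call a quadruple $(i,j,k,l)$ {\it rich} if $\E(\LL_i,\LL_j,\LL_k,\LL_l)\ge K^{-4C_0-1}n^3$. The other quadruples contribute at most $n^3/K$ to $\E(\LL_*)$. Put $\Delta=(6C_0+1)\log K$ and $Q_i=a_i^{-1}\cdot P_i$. We claim that every rich quadruple satisfies
\begin{equation}\label{f:close}
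    \rho(P_i,P_j),\ \rho(P_k,P_l),\ \rho(Q_i,Q_k),\ \rho(Q_j,Q_l)\le\Delta\,.
\end{equation}
Indeed, by \eqref{f:system} we have $a_j/a_i=a_l/a_k$, and the equation $x_2-x_1=x_4-x_3$ has at least $K^{-4C_0-1}n^3$ solutions with $x_s\in X_s$, where
\[
    X_1=a_i^{-1}\cdot P_i\,,\quad X_2=a_i^{-1}\cdot P_j\,,\quad X_3=a_k^{-1}\cdot P_k\,,\quad X_4=a_k^{-1}\cdot P_l\,.
\]
Let $(s,t)$ be one of the pairs $(1,2)$, $(3,4)$, $(1,3)$, $(2,4)$. Fixing the other two variables, we find $z$ such that $Z=X_s\cap(z+X_t)$ has at least $K^{-4C_0-1}n$ elements. By the triangle inequality and \eqref{f:pieces},
\[
    |X_s-X_t|\le\frac{|X_s-Z||Z-X_t|}{|Z|}\le\frac{|X_s-X_s||X_t-X_t|}{|Z|}\le K^{6C_0+1}\sqrt{|X_s||X_t|}\,.
\]
The distance $\rho$ does not change when both sets are dilated by the same factor, so \eqref{f:close} follows. For the last pair the factor is $a_i/a_j=a_k/a_l$.

Consider two graphs on $\{1,\dots,N\}$. In the first one $i$ and $j$ are adjacent if $\rho(P_i,P_j)\le\Delta$, and in the second one if $\rho(Q_i,Q_j)\le\Delta$. Put $R=\lceil12C_0/\eps\rceil$. Apply Lemma \ref{l:cover} to the first graph with the weights $w_i=K^{C_0}|P_i|/n\ge1$, whose sum $W$ is at most $K^{C_0}$. Call the resulting clusters {\it rows}, and let $\nu_i\ge 1$ be the number of rows containing $i$. Then apply the lemma to the second graph with the weights $\nu_iw_i$, and call these clusters {\it columns}. For a row $x$ and a column $y$ put
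\[
    \LL_{xy}=\bigcup_{i\in x\cap y}\LL_i\,.
\]
By construction, $\sum_{x,y}\sum_{i\in x\cap y}w_i\le W^{(1+1/R)^2}\le K^{3C_0/R}W$. Therefore
\begin{equation}\label{f:total}
    \sum_{x,y}|\LL_{xy}|\le K^{\eps/4}n\,.
\end{equation}

Let $i\neq j$ belong to $x\cap y$ and put $\la=a_j/a_i\in F^*$. The triangle inequality gives $\rho(P_i,P_j)\le2R\Delta$ and $\rho(\la\cdot P_i,P_j)=\rho(Q_i,Q_j)\le2R\Delta$. Hence
\[
    |P_i-\la\cdot P_i|\le L|P_i|\,,\qquad\mbox{where}\quad L=2^{4R\Delta}=K^{O_\eps(1)}\,.
\]
Since $\log K\le(\log n)^{1/8}$ and $n$ is large, we have $\log|P_i|\ge C_1\log^7L$. By Lemma \ref{l:height}, the number $\la$ lies in $F_0$ and has height $K^{O_{F,\eps}(1)}$. Thus Lemma \ref{l:paucity} with a sufficiently small $\eta=\eta(F,\eps)$ yields
\begin{equation}\label{f:cell}
    \E(\LL_{xy})\ll_{F,\eps}K^{\eps/2}m(\LL)|\LL_{xy}|^2\,.
\end{equation}

By \eqref{f:close}, for every rich quadruple there are rows $x\supseteq\{i,j\}$, $x'\supseteq\{k,l\}$ and columns $y\supseteq\{i,k\}$, $y'\supseteq\{j,l\}$. Its solutions are therefore counted by $\E(\LL_{xy},\LL_{xy'},\LL_{x'y},\LL_{x'y'})$. Combining \eqref{f:rectangle}, \eqref{f:total} and \eqref{f:cell}, we see that the rich quadruples contribute $O_{F,\eps}(K^\eps m(\LL)n^2)$ to $\E(\LL_*)$.
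\end{proof}

The next construction proves \eqref{f:lower}. It uses G\'al's set of divisors, as in the lower bounds for GCD sums with exponent $1/2$, see \cite{ABS}.

\bigskip

{\bf Example.} Let $Q$ be the product of the primes up to a large number $z$, let $\Lambda$ be the set of positive divisors of $Q$, and let $B=\{1,\dots,N\}$ with $N\ge Q$. Put $\LL=\Lambda\times B$. If $uv\mid Q$ and $\la=u/v$, then $r(\la)=2^{-\omega(uv)}|\Lambda|$, where $\omega$ counts prime factors. Also $|B+\la\cdot B|\le(u+v)N$. So \eqref{f:Cartesian} gives
\[
    \frac{\E(\LL)}{M(\LL)|\LL|^2}\ge\sum_{uv\mid Q}\frac{4^{-\omega(uv)}}{u+v}\ge\frac12\sum_{uv\mid Q}\frac{4^{-\omega(uv)}}{\sqrt{uv}}\,e^{-|\ln(u/v)|/2}\,.
\]
The weights $4^{-\omega(uv)}/\sqrt{uv}$ have total mass $Z=\prod_{p\le z}(1+\frac{1}{2\sqrt p})$, and $\ln Z\gg\sqrt z/\log z$. Divide them by $Z$ to get a probability measure. Then $\ln(u/v)$ is a sum of independent symmetric random variables, and its variance is at most $\sum_{p\le z}p^{-1/2}\ln^2p\ll\sqrt z\log z$. By Jensen's inequality,
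\[
    \frac{\E(\LL)}{M(\LL)|\LL|^2}\ge\frac Z2\exp\big(-O(z^{1/4}\log^{1/2}z)\big)\ge\exp\left(\frac{c\sqrt z}{\log z}\right).
\]
For $N=Q$ we have $z\ll\log|\LL|\ll z$, which gives \eqref{f:lower}. Now take $K=|\Lambda|$ and let $N$ tend to infinity. Then $|\LL|^3/K=M(\LL)|\LL|^2$ and $\log K\ll z/\log z$. Hence the factor $K^\eps$ in \eqref{f:main_aff} cannot be replaced by $\exp(o(\sqrt{\log K/\log\log K}))$.

\bigskip

The projective case follows from a second use of \eqref{f:rectangle}.

\begin{theorem}\label{t:projective}
Let $A\subset\PGL_2(F)$, $|A|=n$ and $1\le\log K\le(\log n)^{1/9}$. Then \eqref{f:main_proj} holds for any $\eps>0$.
\end{theorem}

\begin{proof}
Again let $n$ be large. Applying Proposition \ref{p:BGT} repeatedly, we split $A$ into a set of energy at most $n^3/K$ and at most $K^{C}$ pieces $A_i$ of size at least $K^{-C}n$. Here $C$ is an absolute constant and $A_i\subseteq\gamma_iH_i=H'_i\gamma_i$ for standard subgroups $H_i,H_i'$. By \eqref{f:union} it suffices to bound the energy of the union of the pieces.

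If $H'_i\neq H'_j$, then the map $(g_1,g_2)\mapsto g_1^{-1}g_2$ is injective on $A_i\times A_j$, so $\E(A_i,A_j,A_k,A_l)\le n^2$. The same holds if $H'_k\neq H'_l$. Writing the equation as $g_3g_1^{-1}=g_4g_2^{-1}$, we get this bound also when $H_i\neq H_k$ or $H_j\neq H_l$. All these quadruples contribute at most $K^{4C}n^2\le n^3/K$.

Let $A_{H'H}$ be the union of the pieces with $H_i'=H'$ and $H_i=H$. The remaining quadruples are counted by the left-hand side of \eqref{f:rectangle} for this table. So it is enough to show that
\begin{equation}\label{f:cell_proj}
    \E(A_{H'H})\ll_{F,\eps}\big(K^\eps M(A)+n/K\big)|A_{H'H}|^2\,.
\end{equation}
Take $g\in A_{H'H}$. Then $g^{-1}A_{H'H}$ lies in $\PGL_2(F)$ and in the normalizer of $H$. If $H$ is a torus, then it has index two in its normalizer. Hence $|A_{H'H}|\le2M(A)$, and \eqref{f:cell_proj} is trivial.

Otherwise the normalizer is the stabilizer of the unique fixed point of $H$. This point is defined over $F$, because a piece has at least two elements and so $H\cap\PGL_2(F)$ is non-trivial. After a conjugation, $g^{-1}A_{H'H}$ becomes a subset of $\Aff(F)$ of size at least $K^{-C}n\ge\sqrt n$. Since $\log K\le(\log\sqrt n)^{1/8}$ for large $n$, Theorem \ref{t:affine} applies and gives \eqref{f:cell_proj}.
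\end{proof}

\section{Some applications and limitations}
\label{sec:applications}

We first derive Corollary \ref{c:main} in a stronger form.

\begin{corollary}\label{c:cover}
Under the assumptions of Corollary \ref{c:main}, let $0<\delta<1$. Then all but at most $\delta|A|$ elements of $A$ can be covered by $O_{F,\eps,\delta}(K^{1+\eps})$ cosets of abelian subgroups.
\end{corollary}

\begin{proof}
We may assume that $|A|$ is large in terms of $F,\eps,\delta$. Let $A'\subseteq A$ and $|A'|\ge\delta|A|$. By \eqref{f:Holder}, the equation $g_1g_2=g_3g_4$ has at most $\E(A')$ solutions in $A'$. So under either assumption the Cauchy--Schwarz inequality gives
\[
    \E(A')\ge\frac{|A'|^4}{K|A|}\ge\frac{\delta|A'|^3}{K}\,.
\]
Let $C\ge1$ be the constant in \eqref{f:main_proj}. Theorem \ref{t:projective}, applied to $A'$ with $2CK/\delta$ in place of $K$, yields $M(A')\gg_{F,\eps,\delta}K^{-1-\eps}|A|$. Starting from $A'=A$, we remove the corresponding coset and repeat.
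\end{proof}

We turn to Theorem \ref{t:towers}. In both parts a gain at each prime ideal is multiplied over a number field of large degree. This principle comes from the recent counterexamples to the unit distance conjecture (due to OpenAI, see \cite{UD}) and to the sum--product conjecture over the reals \cite{BSSZ}.

Below $F$ is a totally real field of large degree $d$ and discriminant $D$, where $D^{1/d}$ is bounded. The letter $C$ denotes constants which depend only on this bound and may change from line to line. Note that the number of integral ideals of norm at most $\sqrt D$ does not exceed $D\zeta_F(2)\le D\zeta(2)^d\le C^d$.

\begin{proof}[Proof of Theorem \ref{t:towers}, part $1)$]
Suppose that the series diverges. Fix a finite set $\mathcal P_0\subset\mathcal P$ of size $s$ for which $Z=\prod_{p\in\mathcal P_0}(1+p^{-1/2})$ is sufficiently large, and put $Q=\prod_{p\in\mathcal P_0}p$. We write $C'$ for constants which may also depend on $\mathcal P_0$. Let $F$ be a field of the sequence with $d$ large in terms of $s$, and let $\sigma$ run over its embeddings into $\R$.

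For an ideal $\fa\mid(Q)$ put $T=(\sqrt D\,\Nm\fa)^{1/d}$. By Minkowski's theorem there is a non-zero $x_\fa\in\fa$ with $|\sigma x_\fa|\le T$ for all $\sigma$. Then $(x_\fa)=\fa\fc$ with $\Nm\fc\le\sqrt D$. The numbers $u_\sigma=\ln(T/|\sigma x_\fa|)$ are non-negative and have sum at most $\ln\sqrt D$. Call the triple $(\Nm\fa,\fc,(\lfloor u_\sigma\rfloor)_\sigma)$ the {\it type} of $\fa$. The norm takes $(d+1)^s$ values and the last entry takes at most $2^{d+\ln D}$ values. So there are at most $C^d$ types.

Let $W$ be the set of ratios $\la=x_\fa/x_\fb$ with $\fa,\fb$ of the same type. Then $1\in W$, and each such ratio satisfies $(\la)=\fa\fb^{-1}$ and $|\ln|\sigma\la||\le1$ for all $\sigma$. Let $q(\la)$ be the norm of the denominator of $\la$, and put $\fg=\gcd(\fa,\fb)$. Then $\Nm\fa=\Nm\fb=q(\la)\Nm\fg$, and the pair $(\la,\fg)$ determines $\fa$ and $\fb$. We have $\sum_{\fa\mid(Q)}(\Nm\fa)^{-1/2}=Z^d$. By the Cauchy--Schwarz inequality,
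\[
    \frac{Z^{2d}}{C^d}\le\sum_{\fa,\fb\ \text{of the same type}}\frac{1}{\sqrt{\Nm\fa\,\Nm\fb}}\le\sum_{\la\in W}\frac1{q(\la)}\sum_{\fg\mid(Q)}\frac1{\Nm\fg}\le Z^d\sum_{\la\in W}\frac1{q(\la)}\,.
\]
Thus $\sum_{\la\in W}1/q(\la)\ge(Z/C)^d$.

Next we bound the $j$-fold product set $W^j$. Its elements generate at most $(2j+1)^{sd}$ ideals, and their vectors $(\ln|\sigma\la|)_\sigma$ lie in $(2j)^d$ unit cubes. If two elements share the ideal and the cube, then their ratio is an algebraic integer with all conjugates in $[-3,3]$. A half-open unit cube of $\R^d$ contains at most one algebraic integer of $F$, so there are at most $7^d$ such ratios. Hence $|W^j|\le(14j)^{(s+1)d}$, and so some $j\le C'$ satisfies $|W^{j+1}|\le2^d|W^j|$. Put $\Lambda=W^{j+1}$. Then $|\Lambda|\le(C')^d$ and $r(\la)\ge|W^j|\ge2^{-d}|\Lambda|$ for every $\la\in W$.

For a positive integer $X$ let $B$ be the set of algebraic integers of $F$ in the cube $[-X,X]^d$. By differencing, any cube of side $X$ contains at most $|B|$ points of a coset of the ring of integers. Averaging over such cubes gives $|B|\ge X^d/\sqrt D$, and clearly $|B|\le(2X+1)^d$. For $\la\in W$ the set $B+\la\cdot B$ lies in $[-4X,4X]^d$ and meets at most $q(\la)$ cosets of the ring of integers. Hence $|B+\la\cdot B|\le8^dq(\la)|B|$.

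If $X\ge C'$, then $|B|\ge|\Lambda|$, and for $\LL=\Lambda\times B$ inequality \eqref{f:Cartesian} gives
\[
    \frac{\E(\LL)}{M(\LL)|\LL|^2}\ge32^{-d}\sum_{\la\in W}\frac{1}{q(\la)}\ge\Big(\frac{Z}{32C}\Big)^d\ge2^d
\]
by the choice of $Z$. For fixed $X$ we have $|\LL|\le(C')^d$, which contradicts the first hypothesis as $d\to\infty$. Under the second hypothesis take $K=2|\Lambda|$ and $X$ so large that \eqref{f:main_aff} applies. Then $2^d\ll_\eps(C')^{\eps d}$, which is false for small $\eps$ and large $d$.
\end{proof}

For the second part we use the classical fact that Haagerup's inequality for a sphere in a tree loses a factor which grows with the radius. Our reference for quaternion algebras is \cite{Voight}.

\begin{proof}[Proof of Theorem \ref{t:towers}, part $2)$]
By the Golod--Shafarevich method (see, e.g., \cite{TsV}) there are an odd prime $p$ and totally real fields $F$ of unbounded degree and bounded root discriminant in which $p$ splits completely. Let $\mathcal O$ be a maximal order in the algebra of Hamilton quaternions over $F$. This algebra is totally definite and is split at all odd primes. Let $\Gamma\subset\SO(3)$ be the image of $\mathcal O[1/p]^*$ modulo scalars. It acts on the product of the $d$ Bruhat--Tits trees attached to the primes above $p$. Each tree is $(p+1)$-regular, so a sphere of radius $t$ in it has between $p^t$ and $2p^t$ vertices.

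Suppose that $\gamma\in\Gamma$ is hyperbolic on none of the trees. Then the ratio of its eigenvalues has absolute value one at every place. So this ratio is a root of unity of degree at most $2d$, and $\gamma$ has order $O(d^2)$. A subgroup consisting of such elements is finite by Burnside's theorem. By the classification of finite subgroups of $\SO(3)$, its order is at most some $w=O(d^2)$. This applies to vertex stabilizers, and the same argument applies to the unit groups of maximal orders modulo scalars.

Each vertex of the product is given by a right ideal of $\mathcal O$ which is trivial away from $p$, and ideals of the same class give vertices in the same $\Gamma$-orbit. By Eichler's mass formula the number of classes is at most
\[
    w\cdot\frac{2\zeta_F(2)D^{3/2}h_F}{(2\pi)^{2d}}\cdot2^d\le C^d\,,
\]
where $h_F\le C^d$ is the class number of $F$ and the factor $2^d$ bounds the contribution of the ramified primes.

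Fix a vertex $o$ and a large integer $R$. At least $p^{Rd}$ vertices are at distance exactly $R$ from $o$ in every tree. Let $\Gamma o'$ be an orbit containing the largest number of them. For each such vertex of this orbit choose one $g\in\Gamma$ sending $o'$ to it, and let $A$ be the set of chosen elements. Then
\begin{equation}\label{f:size}
    C^{-d}p^{Rd}\le|A|\le2^dp^{Rd}\,.
\end{equation}

For $\mathbf j\in\{0,\dots,R\}^d$ put $|\mathbf j|=\sum_vj_v$. Let $N_{\mathbf j}$ count the pairs $g,h\in A$ such that, in the $v$-th tree for each $v$, the paths from $o$ to $go'$ and to $ho'$ share exactly $j_v$ edges. The Cauchy--Schwarz inequality gives $\sum_{\mathbf j\ge\mathbf i}N_{\mathbf j}\ge2^{-d}p^{-|\mathbf i|}|A|^2$ for every $\mathbf i$. Multiply this by $p^{|\mathbf i|}$ and sum over $\mathbf i$. Since $\sum_{\mathbf i\le\mathbf j}p^{|\mathbf i|}\le2^dp^{|\mathbf j|}$, we obtain
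\[
    \sum_{\mathbf j}p^{|\mathbf j|}N_{\mathbf j}\ge4^{-d}(R+1)^d|A|^2\,.
\]
For a pair counted by $N_{\mathbf j}$, the element $g^{-1}h$ moves $o'$ by $2(R-j_v)$ in the $v$-th tree. There are at most $w2^dp^{2Rd-2|\mathbf j|}$ such elements of $\Gamma$, and different $\mathbf j$ give disjoint sets. Two more applications of the Cauchy--Schwarz inequality and \eqref{f:size} yield
\begin{equation}\label{f:SO3}
    \E(A)\ge\frac{1}{w2^dp^{2Rd}}\sum_{\mathbf j}\big(p^{|\mathbf j|}N_{\mathbf j}\big)^2\ge\frac{(R+1)^d|A|^4}{w32^dp^{2Rd}}\ge\Big(\frac{R+1}{C}\Big)^d|A|^2\,.
\end{equation}

It remains to bound $M(A)$. It is enough to consider cosets $gH$ with $g\in A$ and $H$ an abelian subgroup of $\Gamma$. If some element of $H$ is hyperbolic on the $v$-th tree, then all of $H$ acts on its axis by translations. In this case let $\ell_v:H\to\Z$ be the signed translation length, and otherwise put $\ell_v=0$. The common kernel of the homomorphisms $\ell_v$ has order at most $w$.

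If $gt\in A$ with $t\in H$, then $to'$ is at distance $R$ from $g^{-1}o$ in every tree. Suppose that $\ell_v\neq0$. For one value $\ell_0$ of $\ell_v(t)$ these two vertices have the same projection to the axis. For all other values their distance equals $|\ell_v(t)-\ell_0|$ plus a number independent of $t$. Hence $\ell_v(t)$ takes at most three values, and $M(A)\le3^dw$.

The constant in \eqref{f:SO3} does not depend on $R$. So we can fix $R$ such that $|A|\ge2^d$ and $\E(A)\ge2^dM(A)|A|^2$ for all large $d$. By \eqref{f:size} we have $2^d\ge|A|^c$ with $c=1/\log(2p^R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} C. Aistleitner, I. Berkes, K. Seip, {\it GCD sums from Poisson integrals and systems of dilated functions,} J. Eur. Math. Soc. 17 (2015).

\bibitem{UD} N. Alon, T. F. Bloom, W. T. Gowers, D. Litt, W. Sawin, A. Shankar, J. Tsimerman, V. Wang, M. M. Wood, {\it Remarks on the disproof of the unit distance conjecture,} arXiv:2605.20695.

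\bibitem{Awerbuch} B. Awerbuch, {\it Complexity of network synchronization,} J. ACM 32 (1985).

\bibitem{BS} A. Balog, G. Shakan, {\it On the sum of dilations of a set,} Acta Arith. 164 (2014).

\bibitem{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut, D. Zhelezov, {\it The sum-product conjecture is false for real numbers,} arXiv:2605.28781.

\bibitem{BKS} J. Bourgain, S. V. Konyagin, I. E. Shparlinski, {\it Product sets of rationals, multiplicative translates of subgroups in residue rings, and fixed points of the discrete logarithm,} Int. Math. Res. Not. (2008).

\bibitem{BGT} E. Breuillard, B. Green, T. Tao, {\it Approximate subgroups of linear groups,} Geom. Funct. Anal. 21 (2011).

\bibitem{Chang} M.-C. Chang, {\it Product theorems in ${\rm SL}_2$ and ${\rm SL}_3$,} J. Inst. Math. Jussieu 7 (2008).

\bibitem{Elekes} G. Elekes, {\it On linear combinatorics I. Concurrency -- an algebraic approach,} Combinatorica 17 (1997).

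\bibitem{EK} G. Elekes, Z. Kir\'aly, {\it On the combinatorics of projective mappings,} J. Algebraic Combin. 14 (2001).

\bibitem{Haagerup} U. Haagerup, {\it An example of a non nuclear $C^*$-algebra, which has the metric approximation property,} Invent. Math. 50 (1979).

\bibitem{Helfgott} H. A. Helfgott, {\it Growth and generation in ${\rm SL}_2(\Z/p\Z)$,} Ann. of Math. 167 (2008).

\bibitem{Ihara} Y. Ihara, {\it How many primes decompose completely in an infinite unramified Galois extension of a global field?,} J. Math. Soc. Japan 35 (1983).

\bibitem{KL} S. Konyagin, I. \L aba, {\it Distance sets of well-distributed planar sets for polygonal norms,} Israel J. Math. 152 (2006).

\bibitem{Murphy} B. Murphy, {\it Upper and lower bounds for rich lines in grids,} arXiv:1709.10438.

\bibitem{PRRW} G. Petridis, O. Roche-Newton, M. Rudnev, A. Warren, {\it An energy bound in the affine group,} arXiv:1911.03401.

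\bibitem{RS} M. Rudnev, I. D. Shkredov, {\it On growth rate in ${\rm SL}_2(\mathbb F_p)$, the affine group and sum-product type implications,} arXiv:1812.01671.

\bibitem{Sanders} T. Sanders, {\it On the Bogolyubov--Ruzsa lemma,} Anal. PDE 5 (2012).

\bibitem{Tao} T. Tao, {\it Product set estimates for non-commutative groups,} Combinatorica 28 (2008).

\bibitem{TV} T. Tao, V. Vu, {\it Additive combinatorics,} Cambridge University Press, 2006.

\bibitem{TsV} M. A. Tsfasman, S. G. Vl\u{a}du\c{t}, {\it Infinite global fields and the generalized Brauer--Siegel theorem,} Mosc. Math. J. 2 (2002).

\bibitem{Voight} J. Voight, {\it Quaternion algebras,} Graduate Texts in Mathematics 288, Springer, 2021.

\end{thebibliography}

\end{document}
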